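\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BiRic}{BiRic}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\conjrad}{conj}
\DeclareMathOperator{\Int}{Int}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the bi-Ricci conjugate radius bound]{A short proof of the sharp conjugate radius bound under positive bi-Ricci curvature}
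\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
R.~Li showed that a lower bound $b>0$ on the bi-Ricci curvature of an open four-manifold forces its conjugate radius to be at most $\pi\sqrt{2/b}$, the value on a round cylinder. We give a simpler proof. If the conjugate radius is too large at a point of a stable $\mu$-bubble, then openness of the exponential map produces a small region that caps off the boundary component through that point. This removes homology, covering spaces and orientations from the argument. Li's localized estimate in dimensions three to five follows at the same time.
\end{abstract}
\maketitle

\section{Introduction}

We call a Riemannian manifold \emph{open} if it has empty boundary and is complete, connected and noncompact. Given a point $x$ of a complete manifold $(M,g)$, we write $\conjrad_g(x)\in(0,\infty]$ for the radius of the largest open ball about $0\in T_xM$ on which $\exp_x$ is a local diffeomorphism. The map need not be one-to-one there. The conjugate radius is
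\[
 \conjrad(M,g)=\inf_{x\in M}\conjrad_g(x).
\]

A conjecture of Z.~Shen \cite{Shen01} asserts that $\Scal_g\ge n(n-1)$ forces $\conjrad(M,g)<\pi$ on an open $n$-manifold. The non-strict inequality was obtained by Ge and Zhang \cite{GZ26} when the spectrum of the Laplacian contains zero. In dimension three, Richard \cite{Ric24} bounded the injectivity radius by $2\pi/3$, and Ge and C.~Li \cite{GL26} reached the same bound for the conjugate radius.

According to a stronger conjecture of Gromov \cite{Gro25}, the round cylinder has the largest conjugate radius among open manifolds with a given positive lower bound on scalar curvature. Recent preprints prove this when $\Ric_g\ge0$ (C.~Li \cite{CLi26}) and when $n=3$ (Liu \cite{Liu26}).

In dimension four, R.~Li \cite{Li26} proved the corresponding statement for the bi-Ricci curvature of Y.~Shen and Ye \cite{SY96},
\[
 \BiRic_g(v,w)=\Ric_g(v,v)+\Ric_g(w,w)-\sec_g(v\wedge w).
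\]
Here $v,w$ are orthonormal, and a lower bound on $\BiRic_g$ refers to all such pairs. The purpose of this note is to simplify the proof of that theorem.

\begin{theorem}[R.~Li]\label{thm:main}
An open four-manifold $(M,g)$ with $\BiRic_g\ge b>0$ satisfies
\[
 \conjrad(M,g)\le\pi\sqrt{\frac2b}.
\]
The Riemannian product $\bS^3(\sqrt{2/b})\times\bR$ attains this bound.
\end{theorem}

We also recover the refinement \cite[Theorem~4.1]{Li26}, in which $3\le n\le5$ and the curvature bound is imposed only near infinity. This is Theorem~\ref{thm:infinity} below.

The plan of constructing a stable $\mu$-bubble and pulling it back by an exponential map comes from \cite{GL26,Li26}. What changes most is the use made of the pullback. In \cite{Li26}, a compact component of it finitely covers a component of the bubble, which is therefore null-homologous over $\bR$. The proof then needs the orientation cover, real filling chains and local homology to reconstruct a region from this information. We push forward the \emph{inside} of the compact component instead. Off the bubble component, its image is both open and closed, so that component bounds an actual small region of $M$ (Proposition~\ref{prop:cap}). If this happened for every component, $M$ would be compact.

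The two analytic steps are shortened as well, and both are proved here. The first is the length estimate of Shen and Ye \cite{SY97}, which goes back to Schoen and Yau \cite{SY83}. Hong and Wang \cite{HW26} showed, using conformal transformation formulas, that it follows from a Riccati inequality. We read their inequality off the Bochner formula in the original metric. The quadratic term that appears is the same one that arises from the Gauss equation on the bubble, so a single algebraic inequality serves both steps, and no conformal curvature or index form is computed. The second step is the construction of the bubble, whose spectral Ricci bound is due to Xu \cite{Xu23} and, with the constants used here, to \cite{Li26}. We take a bounded prescribing function, as permitted by Gromov's barrier condition (see \cite{Gro19} and \cite[Definition~2.2]{HLS22}). The barrier argument of \cite{CL24,GL26} then needs one vector field, and no collars or renormalized volume term.

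Beyond textbook Riemannian geometry, we quote the Jordan--Brouwer theorem, the smoothing of distance functions, and the standard facts on perimeter listed in Section~\ref{sec:bubbles}. The last two are also used in \cite{Li26}.

\section{A Riccati inequality and a small enclosed region}

From now on $3\le n\le5$, $\Delta=\dive\nabla$, and
\[
 q=\frac{6-n}{4},\qquad D(c)=\frac{\pi}{\sqrt{qc}}\quad(c>0).
\]
For $n=4$ this gives $q=1/2$ and $D(c)=\pi\sqrt{2/c}$.

We need one inequality from linear algebra, which also appears in \cite{Li26}. If $A$ is a symmetric endomorphism of $\bR^{n-1}$ and $|e|=1$, then
\begin{equation}\label{eq:Q}
 Q(A,e):=|A|^2-|Ae|^2+(\trace A)\langle Ae,e\rangle\ge q(\trace A)^2.
\end{equation}
To see this, take an orthonormal basis $e_1,\dots,e_{n-2}$ of $e^\perp$, and put $H=\trace A$ and $t=\sum_i\langle Ae_i,e_i\rangle$. Then
\[
 Q(A,e)=\sum_i|Ae_i|^2+H(H-t)\ge\frac{t^2}{n-2}-Ht+H^2\ge\Bigl(1-\frac{n-2}{4}\Bigr)H^2.
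\]

\begin{lemma}[Shen--Ye]\label{lem:length}
Let $(N^{n-1},h)$ be a possibly incomplete Riemannian manifold with a smooth function $u>0$ such that
\begin{equation}\label{eq:spectral}
 \Ric_h-\frac{\Delta_hu}{u}\,h\ge c\,h
\end{equation}
for a constant $c>0$. Then every minimizing geodesic segment of the metric $u^2h$ has $h$-length at most $D(c)$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to N$ be the segment, parametrized by $h$-arclength, and let $T=\gamma'$. For the metric $u^2h$, no interior point of $\gamma$ is conjugate to $\gamma(0)$. Local inverses of its exponential map at $\gamma(0)$ therefore define a smooth radial coordinate $r$ near each $\gamma(s)$, $0<s<\ell$, and these definitions agree for nearby $s$. All derivatives and norms below refer to $h$. By the Gauss lemma, $|\nabla r|=u$ wherever $r$ is defined, and $\nabla r=uT$ along $\gamma$.

Along $\gamma$, set $S=u^{-1}\Hess r$ and $y=\trace S$, so that $\Delta r=uy$. Differentiating $|\nabla r|^2=u^2$ gives $\nabla u=uST$. The Bochner formula
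\[
 \tfrac12\Delta|\nabla r|^2=|\Hess r|^2+\langle\nabla r,\nabla\Delta r\rangle+\Ric_h(\nabla r,\nabla r),
\]
divided by $u^2$, thus reads
\[
 \frac{\Delta u}{u}+|ST|^2=|S|^2+y'+y\langle ST,T\rangle+\Ric_h(T,T).
\]
By \eqref{eq:Q} and \eqref{eq:spectral},
\[
 -y'=Q(S,T)+\Ric_h(T,T)-\frac{\Delta u}{u}\ge qy^2+c.
\]
Hence $\arctan(y\sqrt{q/c})$ has derivative at most $-\sqrt{qc}$ on $(0,\ell)$. Its values lie in an interval of length $\pi$, so $\ell\sqrt{qc}\le\pi$.
\end{proof}

The next proposition is the main point. The compactness argument in the first half of its proof is that of Ge and Li \cite{GL26}. The second half uses the smooth Jordan--Brouwer theorem \cite[Chapter~2, \S5]{GP74}: a compact connected embedded hypersurface without boundary in $\bR^n$ is the boundary of a nonempty bounded open set.

\begin{proposition}\label{prop:cap}
Let $\Sigma$ be a compact embedded hypersurface without boundary in a complete manifold $(M^n,g)$. Assume that its induced metric satisfies \eqref{eq:spectral} for some smooth $u>0$ and some $c>0$. If $x\in\Sigma$ and $\conjrad_g(x)>D(c)$, then some component of $M\setminus\Sigma$ is contained in $\overline B_g(x,D(c))$.
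\end{proposition}

\begin{proof}
Write $D=D(c)$ and $U=\{v\in T_xM:|v|<\conjrad_g(x)\}$. Since $\exp_x$ is a local diffeomorphism on $U$, the component $N$ of $U\cap\exp_x^{-1}(\Sigma)$ through $0$ is an embedded hypersurface without boundary, closed as a subset of $U$. Pull the metric of $\Sigma$ and the function $u$ back to $N$, and call them $h$ and $u$. They satisfy \eqref{eq:spectral}.

Suppose that $N$ meets a sphere $\{|v|=a\}$ with $a>D$. Because $N\cap\{|v|\le a\}$ is compact, there is a $u^2h$-shortest curve in $N$ from $0$ to this sphere. Its $h$-length is at most $D$ by Lemma~\ref{lem:length}, and at least $a$ by the Gauss lemma for $\exp_x$. This is impossible. So $N$ lies in $\{|v|\le D\}$ and is compact.

Let $G\subset T_xM$ be a nonempty bounded open set with $\partial G=N$. The maximum of $|v|$ on $\overline G$ is attained on $N$, so $\overline G\subset\{|v|\le D\}\subset U$. Since $\exp_x(\partial G)\subset\Sigma$,
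\[
 \exp_x(G)\setminus\Sigma=\exp_x(\overline G)\setminus\Sigma.
\]
The left side is open and nonempty, because $\exp_x$ is an open map on $U$ and $\Sigma$ is closed with empty interior. The right side is closed in $M\setminus\Sigma$, because $\overline G$ is compact. This set therefore contains a component of $M\setminus\Sigma$, and it lies in $\overline B_g(x,D)$.
\end{proof}

\section{Stable bubbles around large balls}\label{sec:bubbles}

For a bounded measurable set $E\subset M$ and a function $\mu\in C^\infty(M)$, put
\[
 P(E)=\sup_{|Y|\le1}\int_E\dive Y,\qquad \cF(E)=P(E)-\int_E\mu,
\]
where $Y$ ranges over smooth compactly supported vector fields. We use the following standard facts, none of which requires an orientation. See \cite[Chapter~12]{Mag12} for (a), and \cite[Section~3]{CL24} and its references for (b).
\begin{enumerate}
\item[(a)] The perimeter $P$ is lower semicontinuous in $L^1$, and
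\[
 P(E\cup E')+P(E\cap E')\le P(E)+P(E').
\]
A sequence of subsets of a fixed compact set with bounded perimeters has an $L^1$-convergent subsequence.
\item[(b)] Let $n\le7$, and suppose that $E$ minimizes $\cF$ among the subsets of some neighborhood of $\overline E$. Then, up to a null set, $E$ is a compact region with smooth embedded boundary. On each boundary component $\Sigma$, with outward unit normal $\nu$ and shape operator $A=\nabla\nu$, one has $\trace A=\mu$, and the operator
\[
 J=-\Delta_\Sigma-\Ric_g(\nu,\nu)-|A|^2-\langle\nabla\mu,\nu\rangle
\]
is nonnegative.
\end{enumerate}

\begin{proposition}\label{prop:bubble}
Let $(M^n,g)$ be open, with $\BiRic_g\ge b>0$ outside a ball $B_g(p,R)$. Given $0<\eta<b$, put $L=2\pi/\sqrt{q\eta}$. There is a compact connected smooth region $W$ with
\[
 \overline B_g(p,R)\subset\Int W,\qquad W\subset B_g(p,R+L+4),
\]
such that each component of $\partial W$ satisfies \eqref{eq:spectral} with $c=b-\eta$ and some smooth $u>0$.
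\end{proposition}

\begin{proof}
By \cite[Proposition~2.1]{GW79}, there is a smooth function $\rho$ with $|\nabla\rho|\le2$ that differs from $\dist_g(p,\cdot)$ by less than $1$. Pick regular values $t_0\in(R+1,R+2)$ and $t_1\in(t_0+L,t_0+L+1)$. The compact smooth regions $W_i=\{\rho\le t_i\}$ satisfy $\overline B_g(p,R)\subset\Int W_0$ and $W_1\subset B_g(p,R+L+4)$. Extend the outward unit normals of $\partial W_0$ and $\partial W_1$ to a smooth compactly supported vector field $X$ with $|X|\le1$.

Take a smooth function $\theta:\bR\to[-1,1]$ with $|\theta'|\le2/L$, equal to $1$ on $(-\infty,t_0]$ and to $-1$ on $[t_1,\infty)$. Set
\[
 \mu=\kappa\tan\bigl(\tau\,\theta(\rho)\bigr),\qquad\kappa=\sqrt{\eta/q},
\]
where $\tau\in(0,\pi/2)$ is chosen so that $\kappa\tan\tau>\max|\dive X|$. Then $\dive X-\mu$ is negative on $W_0$ and positive outside $W_1$. Moreover,
\begin{equation}\label{eq:mu}
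 |\nabla\mu|\le\frac{2\pi}{L}\Bigl(\kappa+\frac{\mu^2}{\kappa}\Bigr)=\eta+q\mu^2.
\end{equation}

Since $\mu$ is bounded, (a) gives a minimizer $E$ of $\cF$ among all measurable subsets of the compact set $\{\rho\le t_1+1\}$. To locate it, split the functional as
\[
 \cF(E')=\cG(E')+\int_{E'}(\dive X-\mu),\qquad \cG(E')=P(E')-\int_{E'}\dive X.
\]
We have $\cG\ge0$ by the definition of $P$, and $\cG(W_i)=0$ by the divergence theorem. By (a),
\[
 \cG(E\cup W_i)+\cG(E\cap W_i)\le\cG(E),\qquad i=0,1.
\]
Thus replacing $E$ by $E\cup W_0$ or by $E\cap W_1$ does not increase $\cG$. Either replacement strictly lowers the integral of $\dive X-\mu$, unless it changes $E$ only by a null set. Minimality therefore gives $W_0\subset E\subset W_1$ up to null sets. Now (b) applies, and we let $W$ be the component of the smooth region $E$ that contains $p$. It satisfies the two required inclusions.

On a component $\Sigma$ of $\partial W$, let $u>0$ be a first eigenfunction of $J$. For a unit vector $e$ tangent to $\Sigma$, the inequality $Ju\ge0$ and the Gauss equation give
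\begin{align*}
 -\frac{\Delta_\Sigma u}{u}&\ge\Ric_g(\nu,\nu)+|A|^2-|\nabla\mu|,\\
 \Ric_\Sigma(e,e)&=\Ric_g(e,e)-\sec_g(e\wedge\nu)+(\trace A)\langle Ae,e\rangle-|Ae|^2.
\end{align*}
Add these, and use \eqref{eq:Q}, $\trace A=\mu$ and \eqref{eq:mu}:
\[
 \Ric_\Sigma(e,e)-\frac{\Delta_\Sigma u}{u}\ge\BiRic_g(e,\nu)+Q(A,e)-|\nabla\mu|\ge b-\eta.\qedhere
\]
\end{proof}

\section{The conjugate radius estimate and the equality model}

It remains to cap off those components of $\partial W$ on which the conjugate radius is somewhere too large.

\begin{theorem}[R.~Li]\label{thm:infinity}
Let $3\le n\le5$ and $b,\eps>0$. There is a constant $C=C(n,b,\eps)$ with the following property. Suppose that $(M^n,g)$ is open, that $\BiRic_g\ge b$ off a compact set, and that $p\in M$. Then for each large $R$ some compact connected smooth region $\Omega_R\subset B_g(p,R+C)$ contains $\overline B_g(p,R)$ in its interior and satisfies
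\begin{equation}\label{eq:boundary}
 \conjrad_g(x)\le\frac{2\pi}{\sqrt{(6-n)b}}+\eps\qquad\text{for all }x\in\partial\Omega_R.
\end{equation}
As a result, every proper continuous curve $\gamma:[0,\infty)\to M$ satisfies
\begin{equation}\label{eq:ray}
 \conjrad(M,g)\le\liminf_{x\to\infty}\conjrad_g(x)\le\liminf_{t\to\infty}\conjrad_g(\gamma(t))\le\frac{2\pi}{\sqrt{(6-n)b}}.
\end{equation}
\end{theorem}

\begin{proof}
The right side of \eqref{eq:boundary} is $D(b)+\eps$. Choose $\eta\in(0,b)$ with $D:=D(b-\eta)\le D(b)+\eps$, let $L$ be as in Proposition~\ref{prop:bubble}, and set $C=L+4+D$. Take any $R>D$ for which the curvature bound holds outside $B_g(p,R)$, and let $W$ be the region given by that proposition.

Let $\Sigma_1,\dots,\Sigma_m$, $m\ge0$, be the components of $\partial W$ that contain a point $x_i$ with $\conjrad_g(x_i)>D$. Proposition~\ref{prop:cap} provides a component $V_i$ of $M\setminus\Sigma_i$ inside $\overline B_g(x_i,D)$. Since $\dist_g(p,x_i)>R>D$, we have $p\notin V_i$. The set $W\setminus\Sigma_i$ is connected and contains $p$, so it is disjoint from $V_i$.

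As $M$ is connected, $\partial V_i$ is a nonempty subset of $\Sigma_i$. Hence $V_i$ meets, and so contains, one of the two connected halves into which $\Sigma_i$ divides a thin tubular neighborhood. This must be the outer half, because the inner one lies in $W\setminus\Sigma_i$. It follows that the compact connected set $\overline V_i=V_i\cup\Sigma_i$ meets $W$ exactly in $\Sigma_i$ and lies in the interior of $W\cup V_i$. Therefore
\[
 \Omega_R=W\cup V_1\cup\dots\cup V_m\subset B_g(p,R+C)
\]
is a compact connected smooth region, and its boundary consists of the remaining components of $\partial W$. On these $\conjrad_g\le D$, which proves \eqref{eq:boundary}.

The first two inequalities in \eqref{eq:ray} are immediate. For the third, let $p=\gamma(0)$. Being proper, $\gamma$ crosses $\partial\Omega_R$ at some time $t_R$, and $t_R\to\infty$ as $R\to\infty$ because $\dist_g(p,\gamma(t_R))>R$. Apply \eqref{eq:boundary} at $\gamma(t_R)$ and let $\eps\to0$.
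\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:infinity} with $n=4$. Since $M$ is connected and noncompact, $\partial\Omega_R$ is nonempty. So \eqref{eq:boundary} gives $\conjrad(M,g)\le\pi\sqrt{2/b}+\eps$ for every $\eps>0$.

Now consider $\bS^3(r)\times\bR$ with $r=\sqrt{2/b}$. It has $\Scal=6/r^2$ and $\sec\le1/r^2$. For any orthonormal frame $e_1,\dots,e_4$,
\[
 \BiRic(e_1,e_2)=\tfrac12\Scal-\sec(e_3\wedge e_4)\ge\frac{2}{r^2}=b.
\]
Along a geodesic of the product, the first conjugate point occurs when the projection to the sphere has covered length $\pi r$, and there is none if that projection is constant. This happens soonest for geodesics in a spherical slice, so the conjugate radius is $\pi r=\pi\sqrt{2/b}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:cap} relies on codimension one, whereas the homological statement \cite[Proposition~2.2]{Li26} allows any codimension. Only hypersurfaces are needed for Theorems~\ref{thm:main} and~\ref{thm:infinity}.
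\end{remark}

\end{document}
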